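\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\bd}{\boldsymbol}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bde}{{\boldsymbol\delta}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\title{Triangular boundary matrices for $U_q(\widehat{sl_n})$:\\
an elementary proof of the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the four triangular boundary matrices of Kolyaskin and Mangazeev
solve the reflection equations for the stochastic $U_q(\widehat{sl_n})$ $R$-matrix, for every
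rank and every pair of symmetric tensor representations. First, we split the bulk and boundary
weights into linear factors in three operators, each of which moves at most one particle.
Then, we turn the commutation relations of these operators into three exchange relations,
which give the reflection equation in five steps. No summation or transformation formula for
$q$-series is needed. We also recover the star-star relation and the reflection equation of
non-difference type.
\end{abstract}

\section{Introduction}

Many solvable interacting particle systems are degenerations of stochastic higher-spin vertex
models \cite{CP16}. For several species of particles the bulk weights form the stochastic
$R$-matrix of $U_q(\widehat{sl_n})$ \cite{KMMO16,BM16}. An integrable boundary for such a model
is described by a solution of the reflection equation of Cherednik and Sklyanin \cite{Ch84,Sk88}.

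Kolyaskin and Mangazeev \cite{KM24}, extending the case $n=2$ of \cite{ML19}, found upper- and
lower-triangular stochastic solutions for both ends of the chain and arbitrary spin.
Their derivation begins with an explicit check for two vector representations at $n=5$.
Keeping one vector representation, they then extract $n$ recurrence relations from the
reflection equation and solve them. The equation with two higher spins is not verified
directly, and an algebraic proof of it is left there as an open problem.

There are other approaches to boundary weights of this kind. He \cite{He22} obtained closely
related coloured weights by fusion and the solution of recurrences (see also \cite{BT26}).
For $n=2$, Tsuboi \cite{Ts19} solved the intertwining relations of the triangular $q$-Onsager
algebra. Also for $n=2$, Gavrilova and Korotkikh \cite{GK26} recently proved a reflection
equation with two boundary parameters and generic spins, using invariant functionals for the
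$q$-Onsager algebra.

In this paper we prove the result of \cite{KM24} for all pairs of spins at once.
The only input is the explicit formula for the $R$-matrix. We do not use fusion, $L$-operators,
representation theory or the Yang-Baxter equation, and we derive the symmetries of the
$R$-matrix that we need. The calculations amount to one telescoping sum and the commutation
relations of three explicit operators.

Several of the ideas have precedents. The splitting of the stochastic $R$-matrix into two
factors is due to Bosnjak and Mangazeev \cite{BM16}. Treating such factors as transpositions of
parameters, subject to Coxeter relations, is the method of Derkachov and Manashov
\cite{De05,DM06}. The closest precedent is \cite{ABDV24}, where a reflection equation for the
$SL(2,\mathbb C)$ chain is proved by repeated star-triangle moves. In rational models the
boundary operator is known to be a function of a single operator \cite{FGK20,ABDK24}.
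The reduction of a braid relation to a polynomial identity of Verma type, by a passage to
integer parameters, appears in the work of Fomin and Kirillov \cite{FK93}. Our contribution is
to identify three operators for which this scheme works for the stochastic model of any rank,
and for which all the required relations are elementary.

Section \ref{sec:setup} contains the definitions and the statement. In Section \ref{sec:factor}
we factorise the weights, and in Section \ref{sec:exchange} we derive the exchange relations.
The upper-triangular right boundary is treated in Section \ref{sec:right} and the other three
solutions in Section \ref{sec:left}. Section \ref{sec:other} deals with the model of
non-difference type, and Section \ref{sec:concl} has some closing remarks.
The two Appendices give the direct calculations in full.

\section{Stochastic $R$-matrix and reflection equations}\label{sec:setup}

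Fix $n\ge2$ and a non-zero complex number $q$ which is not a root of unity. We put $p=q^2$ and
$m=n-1$. For $\ba,\bb\in\mathbb Z_+^m$ we write
\begin{equation}
|\ba|=\sum_k\alpha_k,\qquad \alpha_{<k}=\sum_{l<k}\alpha_l,\qquad
Q(\ba,\bb)=\sum_{l<k}\alpha_l\beta_k,\qquad \tau\ba=(\alpha_m,\dots,\alpha_1),
\end{equation}
and $\bd e_k$ is the $k$-th unit vector. As usual, $(z;p)_k=\prod_{r=0}^{k-1}(1-zp^r)$ and
$\qbin{k}{l}_p=(p;p)_k/\bigl((p;p)_l(p;p)_{k-l}\bigr)$. All weights are expressed through
the function \cite{KMMO16}
\begin{equation}\label{Phi}
\Phi_p(\bg\,|\,\bb;\la,\mu)=p^{Q(\bb-\bg,\bg)}\Bigl(\frac\mu\la\Bigr)^{|\bg|}
\frac{(\la;p)_{|\bg|}\,(\mu/\la;p)_{|\bb|-|\bg|}}{(\mu;p)_{|\bb|}}
\prod_{k=1}^m\qbin{\beta_k}{\gamma_k}_p,
\end{equation}
which is zero unless $0\le\gamma_k\le\beta_k$ for all $k$.

For a positive integer $J$, let $V_J$ have the basis $|\bd j\rangle$ with
$\bd j\in\mathbb Z_+^m$ and $|\bd j|\le J$, ordered lexicographically. Lower indices of a matrix
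label rows and upper indices label columns. As in \cite{KM24}, a matrix is called stochastic
if each of its columns sums to $1$. The stochastic $R$-matrix on $V_I\otimes V_J$ is
\cite{BM16,KM24}
\begin{equation}\label{S}
[S_{I,J}(x)]_{\bd i,\bd j}^{\bd i',\bd j'}=\delta_{\bd i+\bd j,\bd i'+\bd j'}
\sum_{\ba+\bg=\bd i+\bd j}
\Phi_p\Bigl(\ba-\bd j\,\Big|\,\ba;\frac{q^{J-I}}{x^2},\frac{q^{-I-J}}{x^2}\Bigr)\,
\Phi_p\Bigl(\bg\,\Big|\,\bd j';\frac{x^2}{q^{I+J}},q^{-2J}\Bigr).
\end{equation}

Let $P$ exchange two tensor factors. On $V_I\otimes V_J$ we set $S_{12}=S_{I,J}$,
$S_{21}=PS_{J,I}P$, $K_1=K_I\otimes1$ and $K_2=1\otimes K_J$. The reflection equations for the
right and left boundaries are, respectively,
\begin{align}
S_{12}\Bigl(\frac xy\Bigr)K_1(x)S_{21}(xy)K_2(y)
&=K_2(y)S_{12}(xy)K_1(x)S_{21}\Bigl(\frac xy\Bigr),\label{RE}\\
S_{21}\Bigl(\frac yx\Bigr)\bar K_1(x)S_{12}\Bigl(\frac1{xy}\Bigr)\bar K_2(y)
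&=\bar K_2(y)S_{21}\Bigl(\frac1{xy}\Bigr)\bar K_1(x)S_{12}\Bigl(\frac yx\Bigr).\label{REbar}
\end{align}
The upper-triangular matrices of \cite{KM24} depend on a free parameter $\nu$:
\begin{equation}\label{Ku}
K^{(u)}_J(y)_{\bd j}^{\bd l}=
\Phi_p\Bigl(\bd j\,\Big|\,\bd l;\frac{y^2}{\nu q^J},\frac1{y^2\nu q^J}\Bigr),\qquad
\bar K^{(u)}_J(y)_{\bd j}^{\bd l}=
\Phi_p\Bigl(\bd l-\bd j\,\Big|\,\bd l;y^4,\frac{y^2}{\nu q^J}\Bigr).
\end{equation}
To write the lower-triangular ones, put $j_n=J-|\bd j|$. Let $\rho$ be the involution of $V_J$
which reverses $(j_1,\dots,j_n)$, so that
$\rho|j_1,\dots,j_{n-1}\rangle=|j_n,\dots,j_2\rangle$. Then
\begin{equation}\label{Kd}
K^{(d)}_J(y)=\rho\,\bar K^{(u)}_J(1/y)\,\rho,\qquad
\bar K^{(d)}_J(y)=\rho\,K^{(u)}_J(1/y)\,\rho.
\end{equation}
These agree with the formulas of \cite{KM24}, because in the notation used there
$\rho=\tau\sigma$ and $\widehat\Phi(\bg|\bb)=\Phi(\tau\bg|\tau\bb)$. We shall prove the
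following statement.

\medskip
\noindent\textbf{Theorem.} \emph{For all $n\ge2$ and all positive integers $I,J$, the matrices
$K^{(u)}$ and $K^{(d)}$ solve \eqref{RE}, and the matrices $\bar K^{(u)}$ and $\bar K^{(d)}$
solve \eqref{REbar}, identically in $x,y,\nu$. All four are stochastic. The matrices \eqref{Ku}
are upper-triangular and the matrices \eqref{Kd} are lower-triangular.}
\medskip

Triangularity is immediate. A non-zero element of \eqref{Ku} has $j_k\le l_k$ for $1\le k<n$.
A non-zero element of \eqref{Kd} has $j_k\le l_k$ for $1<k\le n$, so that either $\bd j=\bd l$
or $j_1>l_1$.

\section{Factorisation of the weights}\label{sec:factor}

We now drop the bounds on the indices and work in the space with basis $|\ba,\bb\rangle$,
where $\ba,\bb\in\mathbb Z_+^m$. We regard $\alpha_k$ and $\beta_k$ as the numbers of particles
of colour $k$ on two sites. Define
\begin{equation}\label{calABC}
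\begin{aligned}
\cA(\la,\mu)|\ba,\bb\rangle&=\sum_\bg\Phi_p(\bg\,|\,\ba;\la,\mu)\,|\bg,\bb\rangle,\\
\cB(\la,\mu)|\ba,\bb\rangle&=\sum_\bg\Phi_p(\ba-\bg\,|\,\ba;\mu/\la,\mu)\,
|\bg,\ba+\bb-\bg\rangle,\\
\cC(\la,\mu)|\ba,\bb\rangle&=\sum_\bg\Phi_p(\bg\,|\,\bb;\la,\mu)\,|\ba+\bb-\bg,\bg\rangle.
\end{aligned}
\end{equation}
Thus $\cA$ removes particles from the first site, $\cB$ moves them from the first site to the
second, and $\cC$ moves them back. The matrix $K^{(u)}\otimes1$ is a restriction of $\cA$.
Formula \eqref{S} says that the elements of $PS_{I,J}(x)$ are those of
\begin{equation}\label{Scheck}
\check S(s,t;u)=\cB(t,w)\,\cC(u,t),\qquad w=st/u,
\end{equation}
taken at
\begin{equation}\label{spins}
s=q^{-2I},\qquad t=q^{-2J},\qquad u=x^2q^{-I-J}.
\end{equation}

We need two properties of $\Phi$, both checked in Appendix \ref{app:Phi}. The first gives two
other forms of the weight in $\cB$:
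\begin{equation}\label{flip}
\Phi_p(\bb-\bg\,|\,\bb;\mu/\la,\mu)
=\la^{|\bb|}\mu^{-|\bg|}\,\Phi_p(\tau\bg\,|\,\tau\bb;\la,\mu)
=\Phi_{1/p}(\bg\,|\,\bb;1/\la,1/\mu).
\end{equation}
The second is the recurrence
\begin{equation}\label{rec}
\begin{aligned}
(1-\la)\,\Phi_p(\bg\,|\,\bb;p\la,\mu)&=(p^{-|\bg|}-\la)\,\Phi_p(\bg\,|\,\bb;\la,\mu)\\
&\quad+\sum_{k}p^{-\gamma_{<k}}(1-p^{-\gamma_k-1})\,\Phi_p(\bg+\bd e_k\,|\,\bb;\la,\mu).
\end{aligned}
\end{equation}
It leads us to three operators which involve no spectral or spin parameters:
\begin{equation}\label{ABC}
\begin{aligned}
A|\ba,\bb\rangle&=p^{-|\ba|}|\ba,\bb\rangle
+\sum_kp^{-\alpha_{<k}}(1-p^{-\alpha_k})\,|\ba-\bd e_k,\bb\rangle,\\
B|\ba,\bb\rangle&=p^{|\ba|}|\ba,\bb\rangle
+\sum_kp^{\alpha_{<k}}(1-p^{\alpha_k})\,|\ba-\bd e_k,\bb+\bd e_k\rangle,\\
C|\ba,\bb\rangle&=p^{-|\bb|}|\ba,\bb\rangle
+\sum_kp^{-\beta_{<k}}(1-p^{-\beta_k})\,|\ba+\bd e_k,\bb-\bd e_k\rangle.
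\end{aligned}
\end{equation}
They are stochastic, since the coefficients in each line telescope to $1$.

For an operator $U$ and $\la=p^N\mu$ with $N\in\mathbb Z_+$, let us write
\begin{equation}\label{prod}
U[\la,\mu]=\prod_{r=0}^{N-1}\frac{U-p^r\mu}{1-p^r\mu}.
\end{equation}
We claim that for $\la=p^N\mu$
\begin{equation}\label{fact}
\cA(\la,\mu)=A[\la,\mu],\qquad \cC(\la,\mu)=C[\la,\mu],\qquad
\cB(\la,\mu)=\prod_{r=0}^{N-1}\frac{1-p^r\mu B}{1-p^r\mu}=B[p/\mu,p/\la].
\end{equation}
Indeed, all three operators \eqref{calABC} equal $1$ at $\la=\mu$. The recurrence \eqref{rec}
states that $(1-\la)\cA(p\la,\mu)=(A-\la)\cA(\la,\mu)$, and the same for $\cC$ and $C$.
By \eqref{flip}, the recurrence with $p,\la,\mu$ inverted states that
$(1-\la)\cB(p\la,\mu)=(1-\la B)\cB(\la,\mu)$. Induction on $N$ gives \eqref{fact}.

These special values of $\la/\mu$ suffice to prove identities. None of our operators increases
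the number of particles, so each matrix element of a product of the operators \eqref{calABC}
is a finite sum, rational in the parameters. Since $p$ is not a root of unity, a rational
identity holds in general if it holds whenever certain independent ratios of the variables lie
in $\{1,p,p^2,\dots\}$. We refer to this step as \emph{continuation}. In each use of it the second
arguments $\mu$ stay generic, so no denominator vanishes. As a first application, \eqref{fact}
shows that $\cA(\la,\mu)$ is stochastic for all $\la,\mu$. Hence $K^{(u)}$ is stochastic.

Finally, write $[U,V]_p=UV-pVU$. The operators \eqref{ABC} satisfy
\begin{equation}\label{comm}
[A,B]_p=[B,C]_p=1-p,\qquad D:=[C,A]_p\ \text{ commutes with $A$ and $C$}.
\end{equation}
This is proved in Appendix \ref{app:comm} by adding one colour at a time. The relations
\eqref{comm} are a variant of the equitable presentation of $U_q(sl_2)$ \cite{ITW06}, and they
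are the same for every $n$.

\section{The star-star and braid relations}\label{sec:exchange}

We begin with the relation
\begin{equation}\label{star}
\cB(t,w)\,\cC(u,t)=\cC(s,w)\,\cB(u,s),\qquad st=uw.
\end{equation}
It is an operator form of the star-star relation, conjectured in \cite{BS23} and deduced in
\cite{KM24} from symmetries of a three-dimensional $R$-matrix. To prove it, note that
$[B,C]_p=1-p$ gives, for any number $\xi$,
\begin{equation}\label{swap}
(1-\xi B)(C-p\xi)=(C-\xi)(1-p\xi B).
\end{equation}
Consider an ordered product of $k+l$ factors, in which the factor in position
$r=0,\dots,k+l-1$ is either $1-p^rwB$ or $C-p^rw$. By \eqref{swap}, the product does not change
when two neighbouring factors exchange their types. Now take $t=p^kw$ and $s=p^lw$.
By \eqref{fact}, both sides of \eqref{star} are such products divided by $(w;p)_{k+l}$.
The $k$ factors of type $B$ come first on the left-hand side and last on the right-hand side.
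So the two sides agree, and continuation proves \eqref{star}.

Relation \eqref{star} also shows that the specialisation \eqref{spins} causes no poles.
On states with at most $M$ particles, the elements of $(w;p)_M\,\check S(s,t;u)$ become Laurent
polynomials in $s,t,u$ when multiplied by $(t;p)_M$, according to the left-hand side of
\eqref{star}. According to the right-hand side, they also do so when multiplied by $(s;p)_M$.
These two multipliers are coprime, so the elements are themselves Laurent polynomials.
Moreover, in the element from $|\bd i',\bd j'\rangle$ to $|\bd j,\bd i\rangle$, every term on the
left of \eqref{star} contains the factor $(t;p)_{|\bd j|}/(t;p)_{|\bd j'|}$, and every term on
the right contains $(s;p)_{|\bd i|}/(s;p)_{|\bd i'|}$. The other factors are regular at
\eqref{spins} for generic $x$. If $|\bd i'|\le I$ and $|\bd j'|\le J$, the element therefore
vanishes there unless $|\bd i|\le I$ and $|\bd j|\le J$. In summary, for generic $x$,
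\begin{equation}\label{restrict}
\check S(s,t;u)\ \text{ is regular at \eqref{spins} and restricts to }\
PS_{I,J}(x):V_I\otimes V_J\to V_J\otimes V_I.
\end{equation}

Next we prove a braid relation. Let $U,V$ be any operators such that $E=[U,V]_p$ commutes with
both of them. Let $z_1=p^kz_2$ and $z_3=p^{-l}z_2$ with $k,l\in\mathbb Z_+$, and let $\xi,\eta$
be generic numbers. We claim that
\begin{equation}\label{braid}
U_{12}V_{13}U_{23}=V_{23}U_{13}V_{12},\qquad\text{where}\quad
U_{ij}=U[\xi z_i,\xi z_j],\quad V_{ij}=V[\eta z_i,\eta z_j].
\end{equation}
The proof is the usual argument of the factorisation method \cite{IH51}. Put
$X_r=U-p^r\xi z_2$ and $Y_r=V-p^r\eta z_2$. Then
\begin{equation}
X_{r+1}Y_{r+1}-p\,Y_rX_r=E-(1-p)\,p^{2r+1}\xi\eta z_2^2 .
\end{equation}
Thus, with coefficients in $\mathbb C[E]$, a polynomial in $X_{r+1}Y_{r+1}$ is the same thing as
a polynomial in $Y_rX_r$. For any such polynomial $f$ we also have
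\begin{equation}
X_r\,f(Y_rX_r)\,Y_r=f(X_rY_r)\,X_rY_r,\qquad Y_r\,f(X_rY_r)\,X_r=f(Y_rX_r)\,Y_rX_r.
\end{equation}
Working from the middle outwards, we find that
\begin{equation}
\begin{aligned}
U_{12}V_{12}&\propto X_0X_1\cdots X_{k-1}\,Y_{k-1}\cdots Y_1Y_0
&&\text{is a polynomial in }X_0Y_0,\\
V_{23}U_{23}&\propto Y_{-1}Y_{-2}\cdots Y_{-l}\,X_{-l}\cdots X_{-2}X_{-1}
&&\text{is a polynomial in }Y_{-1}X_{-1}.
\end{aligned}
\end{equation}
The second product is then a polynomial in $X_0Y_0$ too, so the two products commute.
Since $V_{12}V_{23}=V_{13}$ and $U_{23}U_{12}=U_{13}$, their commutativity is exactly
\eqref{braid}.

Now let $z_1,z_2,z_3,z_4$ be independent variables, and abbreviate
\begin{equation}\label{abbr}
\cA_{ij}=\cA(z_i/\nu,z_j/\nu),\qquad \cB_{ij}^k=\cB(z_iz_k,z_jz_k),\qquad
\cC_{ij}^k=\cC(z_iz_k,z_jz_k).
\end{equation}
The indices here label parameters, not sites. For every permutation $(i,j,k,l)$ of $(1,2,3,4)$
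we have
\begin{align}
\cB_{kl}^j\,\cC_{ij}^k&=\cC_{ij}^l\,\cB_{kl}^i,\label{BC}\\
\cC_{ij}^l\,\cA_{ik}\,\cC_{jk}^l&=\cA_{jk}\,\cC_{ik}^l\,\cA_{ij},\label{CA}\\
\cA_{ij}\,\cB_{ik}^j\,\cA_{jk}&=\cB_{jk}^i\,\cA_{ik}\,\cB_{ij}^k.\label{AB}
\end{align}
After renaming the variables, we may assume that $(i,j,k,l)=(1,2,3,4)$. The first relation is
\eqref{star}. The other two follow from \eqref{fact} and \eqref{braid} by continuation, with
\begin{equation}
(U,V,\xi,\eta)=\Bigl(C,A,z_4,\frac1\nu\Bigr)\qquad\text{and}\qquad
(U,V,\xi,\eta)=\Bigl(A,B,\frac1\nu,\frac p{z_1z_2z_3}\Bigr),
\end{equation}
respectively. Both pairs $(U,V)$ are allowed by \eqref{comm}. In the second case \eqref{fact}
gives $V_{12}=\cB_{12}^3$, $V_{13}=\cB_{13}^2$ and $V_{23}=\cB_{23}^1$.

\section{The upper-triangular right boundary}\label{sec:right}

Put $s=z_1z_4$ and $t=z_2z_3$. By \eqref{Scheck} and \eqref{star},
\begin{equation}
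\begin{aligned}
\check S(s,t;z_1z_3)&=\cB_{34}^2\,\cC_{12}^3,&\qquad
\check S(t,s;z_1z_3)&=\cC_{34}^2\,\cB_{12}^3,\\
\check S(s,t;z_1z_2)&=\cB_{24}^3\,\cC_{13}^2,&
\check S(t,s;z_1z_2)&=\cC_{24}^3\,\cB_{13}^2.
\end{aligned}
\end{equation}
We shall prove the reflection equation for generic spins,
\begin{equation}\label{REgen}
\check S(s,t;z_1z_3)\,\cA_{14}\,\check S(t,s;z_1z_2)\,\cA_{23}
=\cA_{23}\,\check S(s,t;z_1z_2)\,\cA_{14}\,\check S(t,s;z_1z_3).
\end{equation}
We start from its left-hand side. Each line below is obtained by rewriting the bracket in the
preceding line:
\begin{equation}\label{chain}
\begin{aligned}
&\cB_{34}^2\,\bigl(\cC_{12}^3\,\cA_{14}\,\cC_{24}^3\bigr)\,\cB_{13}^2\,\cA_{23}\\
&\qquad=\cB_{34}^2\,\cA_{24}\,\cC_{14}^3\,\bigl(\cA_{12}\,\cB_{13}^2\,\cA_{23}\bigr)
&&\qquad\text{by \eqref{CA}}\\
&\qquad=\cB_{34}^2\,\cA_{24}\,\bigl(\cC_{14}^3\,\cB_{23}^1\bigr)\,\cA_{13}\,\cB_{12}^3
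&&\qquad\text{by \eqref{AB}}\\
&\qquad=\bigl(\cB_{34}^2\,\cA_{24}\,\cB_{23}^4\bigr)\,\cC_{14}^2\,\cA_{13}\,\cB_{12}^3
&&\qquad\text{by \eqref{BC}}\\
&\qquad=\cA_{23}\,\cB_{24}^3\,\bigl(\cA_{34}\,\cC_{14}^2\,\cA_{13}\bigr)\,\cB_{12}^3
&&\qquad\text{by \eqref{AB}}\\
&\qquad=\cA_{23}\,\cB_{24}^3\,\cC_{13}^2\,\cA_{14}\,\cC_{34}^2\,\cB_{12}^3
&&\qquad\text{by \eqref{CA}}.
\end{aligned}
\end{equation}
The last line is the right-hand side of \eqref{REgen}.

Now specialise
\begin{equation}
(z_1,z_2,z_3,z_4)=\bigl(x^2q^{-I},\ y^2q^{-J},\ y^{-2}q^{-J},\ x^{-2}q^{-I}\bigr).
\end{equation}
By \eqref{restrict}, we may do this in each factor of \eqref{REgen} and restrict the result to
$V_J\otimes V_I$. The operators $\cA_{14}$ and $\cA_{23}$ become $K^{(u)}_I(x)\otimes1$ and
$K^{(u)}_J(y)\otimes1$. Since $z_1z_3=(x/y)^2q^{-I-J}$ and $z_1z_2=(xy)^2q^{-I-J}$, we obtain
\begin{multline}
PS_{I,J}(x/y)\,\bigl(K^{(u)}_I(x)\otimes1\bigr)\,PS_{J,I}(xy)\,\bigl(K^{(u)}_J(y)\otimes1\bigr)\\
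=\bigl(K^{(u)}_J(y)\otimes1\bigr)\,PS_{I,J}(xy)\,\bigl(K^{(u)}_I(x)\otimes1\bigr)\,PS_{J,I}(x/y).
\end{multline}
Conjugation by $P$ turns this into \eqref{RE}. The Theorem is proved for $K^{(u)}$.

\section{Left boundaries and lower-triangular solutions}\label{sec:left}

The other three solutions come from two symmetries of the $R$-matrix,
\begin{equation}\label{sym}
S_{12}(x)\big|_{q\to1/q}=S_{21}(1/x),\qquad
(\rho\otimes\rho)\,S_{12}(x)\,(\rho\otimes\rho)=S_{21}(x).
\end{equation}
The second one is used for the same purpose in \cite{KM24}. By the first, the substitution
$q\to1/q$, $\nu\to1/\nu$ takes \eqref{RE} to \eqref{REbar}. By \eqref{flip}, it takes
$K^{(u)}_J(y)$ to $\bar K^{(u)}_J(y)$. Hence $\bar K^{(u)}$ is a stochastic solution of
\eqref{REbar}. By the second symmetry, conjugation by $\rho\otimes\rho$ followed by
$x\to1/x$, $y\to1/y$ interchanges \eqref{RE} and \eqref{REbar}. Hence the matrices \eqref{Kd}
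solve the stated equations. They are stochastic because $\rho$ permutes the basis.

It remains to prove \eqref{sym}. Both symmetries follow from \eqref{star}, which we use in the
form $\check S(t,s;u)=\cC(t,w)\cB(u,t)$.

According to \eqref{flip}, inverting $p,\la,\mu$ sends $\cB(\la,\mu)$ to $P\cC(\la,\mu)P$, and
$\cC(\la,\mu)$ to $P\cB(\la,\mu)P$. Therefore inverting $p,s,t,u$ sends $\check S(s,t;u)$ to
$P\check S(t,s;u)P$. In the variables \eqref{spins} this inverts $q$ and $x$, which gives the
first symmetry.

For the second, let $T|\ba,\bb\rangle=|\tau\bb,\tau\ba\rangle$, and let $N_1,N_2$ count the
particles on the two sites. The first equality in \eqref{flip} gives
\begin{equation}
T\,\cB(\la,\mu)\,T=\mu^{-N_2}\,\cC(\la,\mu)\,\la^{N_2},\qquad
T\,\cC(\la,\mu)\,T=\mu^{N_1}\,\cB(\la,\mu)\,\la^{-N_1}.
\end{equation}
Since $\cB$ and $\cC$ conserve $N_1+N_2$, it follows that
\begin{equation}\label{mirror}
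T\,\check S(s,t;u)\,T=t^{N_1+N_2}\,w^{-N_2}\,\check S(t,s;u)\,u^{-N_1}.
\end{equation}

We apply \eqref{mirror} with $n$ colours instead of $n-1$. Let $\pi$ erase the $n$-th colour on
both sites. In the formula \eqref{ABC} for $B$, the diagonal coefficient and the coefficient
with $k=n$ add up to $p^{\alpha_{<n}}$, and similarly for $C$. So $\pi$ intertwines the
$n$-colour operators $B,C$ with the $(n-1)$-colour ones. By \eqref{fact} and continuation, the
same holds for $\check S$.

Let $H_{I,J}$ be spanned by the $n$-colour states with $N_1=I$ and $N_2=J$, and take the values
\eqref{spins}. By \eqref{restrict} for $n$ colours, $\check S(s,t;u)$ sends these states to states
with $N_1\le J$ and $N_2\le I$. As $N_1+N_2$ is conserved, it maps $H_{I,J}$ to $H_{J,I}$.
The map $\pi$ identifies $H_{I,J}$ with $V_I\otimes V_J$. Under this identification
$\check S(s,t;u)$ becomes $PS_{I,J}(x)$, and $T$ becomes $P(\rho\otimes\rho)$.
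When \eqref{mirror} acts on $H_{J,I}$, its diagonal factors multiply to
\begin{equation}
t^{I+J}(uw)^{-J}=t^Is^{-J}=1.
\end{equation}
Thus $(\rho\otimes\rho)S_{I,J}(x)(\rho\otimes\rho)P=PS_{J,I}(x)$. This is the second symmetry,
and the proof of the Theorem is complete.

\section{The model of non-difference type}\label{sec:other}

A further reflection equation was proposed in \cite{ML19} and proved in \cite{KM24}:
\begin{equation}\label{REnd}
S_{12}(x,y)K_1(x,\bar x)S_{21}(y,\bar x)K_2(y,\bar y)
=K_2(y,\bar y)S_{12}(x,\bar y)K_1(x,\bar x)S_{21}(\bar y,\bar x).
\end{equation}
Here $x,\bar x,y,\bar y$ are independent, and in our notation $PS_{12}(x,y)=\cC(x,y)$ and
$K_1(x,\bar x)=\cA(x/\nu,\bar x/\nu)$. Put $(z_1,z_2,z_3,z_4)=(x,y,\bar y,\bar x)$ and
$\cC_{ij}=\cC(z_i,z_j)$. Relation \eqref{CA} holds with the superscripts omitted, since we may
set $z_l=1$ in it. Also $\cA_{ij}\cA_{jk}=\cA_{ik}$, by \eqref{fact} and continuation. Hence
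\begin{equation}
\cC_{12}\,\cA_{14}\,\cC_{24}\,\cA_{23}=\cA_{24}\,\cC_{14}\,\cA_{12}\,\cA_{23}
=\cA_{23}\,\cA_{34}\,\cC_{14}\,\cA_{13}=\cA_{23}\,\cC_{13}\,\cA_{14}\,\cC_{34},
\end{equation}
which is \eqref{REnd} conjugated by $P$.

\section{Conclusion}\label{sec:concl}

We have reduced the reflection equations for the triangular matrices of \cite{KM24} to the
commutation relations \eqref{comm}. The exchange relations \eqref{BC}--\eqref{AB} have the form
of the Coxeter relations for permutations of four objects, with $\cC,\cA,\cB$ in the roles of
the generators $s_1,s_2,s_3$. The $R$-matrix corresponds to $s_1s_3$ and the boundary matrix to
$s_2$. The calculation \eqref{chain} is then the classical check that these two elements
satisfy the braid relation of type $B_2$. This gives an algebraic proof of the kind sought in
\cite{KM24}, with the star-star relation supplemented by \eqref{CA} and \eqref{AB}.

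The paper \cite{KM24} also obtains $\bar K^{(u)}$ in a second way, as a partial trace involving
a solution of the dual reflection equation. That evaluation is not needed for the Theorem, and
we have not reproved it. We also do not know whether the present method extends to
non-triangular solutions with two boundary parameters.

\appendix

\section{Proof of \eqref{flip} and \eqref{rec}}\label{app:Phi}

Let $\bg,\bb\in\mathbb Z_+^m$, and put $\bde=\bb-\bg$ and $z=\mu/\la$. If $\bde$ has a negative
component, all terms in both identities vanish, so we assume that $\bde\in\mathbb Z_+^m$.

Each of the three expressions in \eqref{flip} equals
\begin{equation}
p^{Q(\bg,\bde)}\,\la^{|\bde|}\,\frac{(\la;p)_{|\bg|}\,(z;p)_{|\bde|}}{(\mu;p)_{|\bb|}}
\prod_k\qbin{\beta_k}{\gamma_k}_p.
\end{equation}
For the first, this is the definition \eqref{Phi}. For the second, use
$Q(\tau\bde,\tau\bg)=Q(\bg,\bde)$. For the third, use
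\begin{equation}
(1/\xi;1/p)_r=(-\xi)^{-r}p^{-r(r-1)/2}(\xi;p)_r,\qquad
\qbin{\beta_k}{\gamma_k}_{1/p}=p^{-\gamma_k\delta_k}\qbin{\beta_k}{\gamma_k}_p,
\end{equation}
together with $|\bg||\bde|=Q(\bg,\bde)+Q(\bde,\bg)+\sum_k\gamma_k\delta_k$.

To prove \eqref{rec}, we divide it by $(p^{-|\bg|}-\la)\Phi_p(\bg\,|\,\bb;\la,\mu)$.
By \eqref{Phi}, the left-hand side becomes $(p-z)/(p-zp^{|\bde|})$. On the right-hand side we use
\begin{equation}
\frac{\Phi_p(\bg+\bd e_k\,|\,\bb;\la,\mu)}{\Phi_p(\bg\,|\,\bb;\la,\mu)}
=p^{\delta_{<k}-\gamma_{>k}}\,z\,\frac{1-\la p^{|\bg|}}{1-zp^{|\bde|-1}}\,
\frac{1-p^{\delta_k}}{1-p^{\gamma_k+1}},\qquad \gamma_{>k}=\sum_{l>k}\gamma_l.
\end{equation}
The sum over $k$ then telescopes, and the right-hand side becomes
\begin{equation}
1-\frac z{p-zp^{|\bde|}}\sum_kp^{\delta_{<k}}(1-p^{\delta_k})
=1-\frac{z\,(1-p^{|\bde|})}{p-zp^{|\bde|}}=\frac{p-z}{p-zp^{|\bde|}},
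\end{equation}
as required.

\section{Proof of \eqref{comm}}\label{app:comm}

We use induction on the number of colours. With no colours, $A=B=C=1$ and \eqref{comm} is
clear. Separating the first colour in \eqref{ABC}, we have
\begin{equation}
A=a+gA',\qquad B=b+g^{-1}B',\qquad C=c+hC'.
\end{equation}
Here $A',B',C'$ are the operators \eqref{ABC} for the remaining colours. They commute with
$a,b,c,g,h$, which act on the occupation numbers $i=\alpha_1$ and $j=\beta_1$ by
\begin{equation}
\begin{aligned}
a|i,j\rangle&=(1-p^{-i})\,|i-1,j\rangle,&\qquad g|i,j\rangle&=p^{-i}|i,j\rangle,\\
b|i,j\rangle&=(1-p^{i})\,|i-1,j+1\rangle,& h|i,j\rangle&=p^{-j}|i,j\rangle,\\
c|i,j\rangle&=(1-p^{-j})\,|i+1,j-1\rangle.
\end{aligned}
\end{equation}
The operator $d=[c,a]_p$ acts by $d|i,j\rangle=(1-p)(1-p^{-j})|i,j-1\rangle$, so it commutes
with $a$, $c$ and $g$. Applying both sides to $|i,j\rangle$, we also find
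\begin{gather}
ga=p\,ag,\quad gb=p\,bg,\quad cg=p\,gc,\quad ha=ah,\quad bh=p\,hb,\quad hc=p\,ch,\quad
hd=p\,dh,\label{one1}\\
[a,b]_p=0,\qquad [b,c]_p=(1-p)(1-g^{-1}h).\label{one2}
\end{gather}
By \eqref{one1}, the mixed terms $[a,g^{-1}]_p$, $[g,b]_p$, $[b,h]_p$, $[g^{-1},c]_p$ and
$[c,g]_p$ all vanish. With \eqref{one2} and the induction hypothesis, this leaves
\begin{equation}
\begin{aligned}
{}[A,B]_p&=[a,b]_p+[A',B']_p=1-p,\\
[B,C]_p&=[b,c]_p+g^{-1}h\,[B',C']_p=1-p,\\
D=[C,A]_p&=d+(1-p)\,ha\,C'+gh\,D',
\end{aligned}
\end{equation}
where $D'=[C',A']_p$ commutes with $A'$ and $C'$. Since $d$ and $h$ commute with $A$, the
ordinary commutator of $D$ with $A$ is
\begin{equation}
\begin{aligned}
{}[D,A]&=(1-p)\,h\,(ag\,C'A'-ga\,A'C')+h\,(ga-ag)\,D'\\
&=(1-p)\,hag\,\bigl([C',A']_p-D'\bigr)=0.
\end{aligned}
\end{equation}
Since $d$ and $gh$ commute with $c$, we similarly get
\begin{equation}
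[D,C]=\bigl([d,h]+(1-p)[ha,c]\bigr)\,C'.
\end{equation}
This vanishes, because $[d,h]=(1-p)\,dh$ and $[ha,c]=(p\,ac-ca)\,h=-dh$. The induction is
complete.

\end{document}
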